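\documentclass{article}
\usepackage[T1]{fontenc}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=2.5cm]{geometry}
\newcommand{\R}{\mathbb R}
\newcommand{\E}{\mathbb E}
\newcommand{\cH}{\mathcal H}
\newcommand{\cN}{\mathcal N}
\newcommand{\sv}{\mathsf v}
\newcommand{\se}{\mathsf e}
\newcommand{\fl}{\mathfrak l}
\newcommand{\ip}[1]{\langle #1\rangle}
\DeclareMathOperator{\re}{Re}
\DeclareMathOperator{\Var}{Var}
\DeclareMathOperator{\cost}{cost}
\newtheorem{thm}{Theorem}
\newtheorem{lem}{Lemma}
\newtheorem{prop}{Proposition}
\newtheorem{rmk}{Remark}

\title{Oscillations in the mean-field Erlang loss model\\ with power-of-$d$ routing}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
The Erlang loss model with power-of-$d$ routing is a standard description of load balancing among servers of finite capacity. Its mean-field equation has a single steady state, whose occupancy law depends on the holding times only through their mean. Vasantam, Mukhopadhyay and Mazumdar conjectured that this state is globally asymptotically stable. We regard each unit of capacity as a neuron with a refractory period, and we use conservation of mass to reduce the question to a scalar equation of delay type.

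We disprove the conjecture for every $d\ge2$. For large capacities, suitable loads just above one and nearly constant holding times, the steady state is linearly unstable and almost no solution converges. We also obtain periodic solutions, and we show that the stationary mean-square error of the system with $n$ servers is at least of order $1/\log n$.
\end{abstract}

\noindent\rule{1in}{.4pt}\\
2020 \textit{Mathematics Subject Classification.} 60K25, 60K35, 34C23, 90B22.\\
\textit{Keywords and phrases.} Loss systems; Randomized load balancing; Mean-field equations; Delay equations; Instability; Periodic solutions.

\section{Introduction}

How to spread requests over many servers of finite capacity is an old question of teletraffic theory, renewed by cloud computing. A much studied answer is the power-of-$d$ rule, which sends each request to the least occupied of $d$ servers drawn at random. For loss systems it goes back to Turner \cite{Turner}. Convergence to the steady state for exponential holding times is proved in Xie et al.\ \cite{Xie} and Mukhopadhyay et al.\ \cite{MKMG}. The mean-field limit for mixed Erlang and for general holding times is obtained in Vasantam et al.\ \cite{VMM1,VMM2}. For queues with a waiting room, see Bramson et al.\ \cite{BLP}, Van Houdt \cite{VH} and the survey \cite{Survey}.

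The system consists of $n$ stations with $C$ slots each. Jobs arrive as a Poisson process of rate $n\lambda$. A job inspects $d\ge2$ random stations and takes a slot in one with the most vacancies, ties being broken uniformly. It is lost if all $d$ stations are full. Holding times are independent with law $G$. We choose the time unit so that $G$ has mean $C$, and then $\lambda$ is the offered load per slot.

When $n\to\infty$ one follows a single station. Let $Y(t)$ be its number of vacant slots, and put $p_k=\mathbb P(Y=k)$ and $q_k=\mathbb P(Y\ge k)$. A station with $k$ vacancies admits a job at rate
\begin{equation}\label{rates}
\mu_k=\lambda\sum_{i=0}^{d-1}(1-q_{k+1})^i(1-q_k)^{d-1-i}\quad(1\le k\le C),\qquad \mu_0=0 .
\end{equation}
Suppose that a holding time is a sum of finitely many independent exponential stages. The state of the station is then the number of jobs in each stage, and its law $x(t)$ solves a polynomial differential equation on a simplex,
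\begin{equation}\label{ode}
\dot x=x\,Q(x).
\end{equation}
Here $Q(x)$ is the generator of the station with the rates \eqref{rates} computed from $x$.

We recall a classical property of a station with \emph{fixed} positive rates $\mu_1,\dots,\mu_C$ \cite{Brumelle,Kelly}. Its stationary law has product form. The law of $Y$ satisfies
\begin{equation}\label{balance}
\mu_{k+1}p_{k+1}=\beta_kp_k,\qquad \beta_k:=1-k/C,
\end{equation}
and, given $Y$, the busy slots are independent and each is distributed as the current interval of a stationary renewal process with law $G$. Reversing time gives the same station with the stages run backwards. The system \eqref{rates}, \eqref{balance} has a unique solution, so the mean-field equation has a unique steady state $\pi$, and its occupancy law does not depend on the shape of $G$ \cite{VMM2}.

On the basis of numerical experiments, Vasantam et al.\ \cite{VMM2} conjectured that $\pi$ is globally asymptotically stable for general $G$. This is the missing step in their approach to the insensitivity of large loss systems. To our knowledge the conjecture has remained open for each $d\ge2$. We show that it is false for each $d\ge2$, already for sums of exponential stages. These laws have a continuous density and a bounded hazard rate.

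Our starting point is an idea of C\'aceres, Perthame, Salort and Torres \cite{CPST}. For neurons with a fixed refractory period $\sigma$, they turn conservation of mass into the equation $\int_{t-\sigma}^tN+\psi(N(t))=1$ for the activity $N$, and they prove convergence when $\psi'>0$. A busy slot resembles a refractory neuron, and the flux of admitted jobs obeys such an equation with one additional term. The function $\psi$ is increasing, but for large $C$ it damps oscillations of period close to $C$ only weakly. We prove that the memory of the additional term can overcome this damping.

Memory of this kind is familiar from driven particle systems in one dimension \cite{BKS}, and we borrow two ideas from that field. The lower bound on a resolvent by quadratic test functions is in the spirit of Landim, Quastel, Salmhofer and Yau \cite{LQSY}. The dyadic replacement argument follows the second-order Boltzmann--Gibbs principle of Gon\c calves and Jara \cite{GJ}. The estimates that we need are proved here.

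In Section \ref{s:delay} we derive the delay equation and a scalar equation for the eigenvalues. Section \ref{s:steady} determines the signs of its coefficients near the critical load $\lambda=1$. The main result, Theorem \ref{t:main}, is proved in Section \ref{s:instab}. In Section \ref{s:periodic} we deduce the existence of periodic solutions and a lower bound on the fluctuations of the finite system.

\section{Reduction to a delay equation}\label{s:delay}

Let $\bar G$ be the tail of $G$, and define
\[
\psi(N):=1-(1-N/\lambda)^{1/d},\qquad J(t):=\E\,(Y(t)-1)_+ .
\]

\begin{lem}\label{l:mass}
Along a solution defined for all $t\in\R$, the admitted flux $N=\sum_k\mu_kp_k$ satisfies
\begin{equation}\label{mass}
\int_0^\infty \bar G(a)N(t-a)\,da+\psi(N(t))+J(t)=C .
\end{equation}
\end{lem}

\begin{proof}
From \eqref{rates} we get
\begin{equation}\label{flux}
\sum_{j\ge k}\mu_jp_j=\lambda\big(1-(1-q_k)^d\big),\qquad k\ge1 .
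\end{equation}
Hence $q_1=\psi(N)$, and the mean number of vacant slots is $\psi(N)+J$. The integral is the mean number of busy slots.
\end{proof}

For $C=1$ and constant holding times, $J=0$ and \eqref{mass} is the equation of \cite{CPST} in its inhibitory case. In general we need the response of $J$ to a small perturbation.

From now on $p,q,\mu$ denote the steady values, and $(Y_t)$ is the stationary station with these fixed rates. We write $\ip{f,g}=\E[fg]$, without complex conjugation, and $\|\cdot\|$ for the $L^2$ norm. Let $\cH$ be the space of centered complex functions of $Y$, and let $\nabla g(k)=g(k+1)-g(k)$.

A function $\rho\in\cH$ defines a variation $\delta p_k=p_k\rho(k)$, hence first variations $\delta q_k$ and $\delta\mu_k$. We define two operators on $\cH$ by
\[
\nabla(K\rho)(k)=-\frac{\delta\mu_{k+1}}{\mu_{k+1}},\qquad
\ip{g,M(z)f}=\int_0^\infty e^{-zt}\,\E[g(Y_0)f(Y_t)]\,dt\quad(\re z>0).
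\]
The operator $K$ does not depend on the shape of $G$. The operator $M=M(z)$ equals its transpose, because the process $(Y_t)$ is reversible.

Apply $\nabla$ to the equation $(1-K)\rho=g$, multiply by \eqref{balance} and sum using \eqref{flux}. The equation becomes
\begin{equation}\label{rec}
\lambda d(1-q_k)^{d-1}\delta q_k=\sum_{j\ge k-1}\beta_j\big(\delta p_j+p_j\nabla g(j)\big),\qquad 1\le k\le C .
\end{equation}
For $g=0$ the right side is $\beta_{k-1}\delta q_{k-1}-C^{-1}\sum_{j\ge k}\delta q_j$. By backward induction each $\delta q_k$ is then a positive multiple of $\delta q_C$. Since $\delta q_0=0$, the operator $1-K$ is invertible.

\begin{lem}\label{l:lin}
Let $G$ be a sum of exponential stages. The Jacobian of \eqref{ode} at $\pi$, acting on vectors of zero sum, is invertible. Every zero with $\re z>0$ of
\[
\Delta_G(z):=\det\big(1-(1-zM(z))K\big)
\]
is an eigenvalue of this Jacobian.
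\end{lem}

\begin{proof}
Let $y$ be a variation of $\pi$ with $Y$-marginal $p\rho$. Put $\varphi=K\rho$ and $Q=Q(\pi)$. By the product form, the variation $\delta\mu$ changes the stationary law of the station by $\pi\varphi$. Differentiating the stationarity equation gives $\pi\,\delta Q=-(\pi\varphi)Q$, so the Jacobian is $y\mapsto(y-\pi\varphi)Q$. If this vector vanishes, then $y=\pi\varphi$ and $\rho=K\rho$, so $y=0$.

Now let $\rho=(1-zM)K\rho\ne0$ and $\varphi=K\rho$. The vector $y=\pi\varphi-z(\pi\varphi)(z-Q)^{-1}$ has marginal $p\rho$ and satisfies $zy=(y-\pi\varphi)Q$.
\end{proof}

Conservation of mass determines $M$ exactly on one vector. Put
\[
m=\E Y,\quad \bar Y=Y-m,\quad b=\mu_Y-\beta_Y,\quad R=\ip{b,Y}=1-m/C,
\]
\[
\Gamma(z)=\int_0^\infty e^{-za}\bar G(a)\,da,\qquad c(z)=-\frac{\Gamma(z)}{1-\Gamma(z)/C}.
\]

\begin{lem}\label{l:cons}
For $\re z>0$ we have $zM(z)\big(\bar Y-c(z)b\big)=\bar Y$.
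\end{lem}

\begin{proof}
We count the busy slots as in Lemma \ref{l:mass}, separating the jobs present at time $0$. For $f\in\cH$,
\[
\E[f(Y_0)(C-Y_t)]=\E[f(Y_0)(C-Y_0)]\,\frac1C\int_t^\infty\bar G+\int_0^t\bar G(t-t')\,\E[f(Y_0)\mu_{Y_{t'}}]\,dt' .
\]
Take Laplace transforms and substitute $\mu_Y=R+b-\bar Y/C$.
\end{proof}

The rest of $M$ is $M\Pi$, where $\Pi f=f-\ip{f,Y}b/R$ is a projection of $\cH$ onto the functions orthogonal to $Y$. We set
\[
\rho_*=(1-K)^{-1}\bar Y,\quad F_*=(1-K^T)^{-1}\bar Y,\quad c_0=\frac{\ip{\rho_*,Y}}R=\frac{\ip{F_*,Y}}R,\quad c_1=\frac{\Var Y}R .
\]

\begin{prop}[\bf A scalar characteristic equation]\label{p:char}
Let $\re z>0$ and $\|zM\Pi\|<1$. Assume that
\[
\chi=(1-K+zKM\Pi)^{-1}\bar Y,\qquad D(z)=-\frac{\ip{\Pi F_*,M\Pi\chi}}{R-z\ip{b,M\Pi\chi}}
\]
are well defined. Then $\Delta_G(z)=0$ whenever
\begin{equation}\label{char}
c(z)=c_0+zD(z).
\end{equation}
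\end{prop}

\begin{proof}
Write $c=c(z)$. Lemma \ref{l:cons} gives $\ip{\bar Y-cb,M\Pi\chi}=0$. Pair the equation for $\chi$ with $F_*$ and use $K^TF_*=\Pi F_*+c_0b-\bar Y$. We obtain
\[
\ip{Y,\chi}=Rc_0-z\ip{\Pi F_*,M\Pi\chi}+z(c-c_0)\ip{b,M\Pi\chi}.
\]
By \eqref{char} this equals $Rc$, so $\chi=\Pi\chi+cb$. Put $\varphi=\chi-\bar Y$ and $\rho=\chi-zM\Pi\chi\neq0$. The equation for $\chi$ says that $\varphi=K\rho$, and Lemma \ref{l:cons} gives $(1-zM)\varphi=\rho$.
\end{proof}

\section{The steady state near critical load}\label{s:steady}

In this section and the next, $\lambda\in(1,2]$ is fixed and $C\to\infty$. We write $X\lesssim X'$ if $X\le aX'$ for all large $C$, where $a$ \emph{depends only on $d$}. The symbols $O(\cdot)$ and $o(\cdot)$, and the meaning of ``large $C$'', may also depend on $\lambda$.

Equations \eqref{balance} and \eqref{flux} give
\begin{equation}\label{steady}
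\lambda\big(1-(1-q_k)^d\big)=\sum_{j\ge k-1}\beta_jp_j\le q_{k-1},\qquad\text{hence}\qquad q_k\le\lambda^{-k}.
\end{equation}
For $0\le j\le3$ and $0\le k\le C-j$, let $p^{(j)}_k=p_k\prod_{i<j}\beta_{k+i}$. These weights have total mass $1-o(1)$ and satisfy
\begin{equation}\label{weights}
p_k^{(j+1)}=\beta_{k+j}\,p_k^{(j)}=\mu_{k+1}\,p^{(j)}_{k+1}.
\end{equation}

\begin{lem}\label{l:poinc}
For $j=0,1,2$ and every function $g$,
\[
\min_{c}\sum_kp_k^{(j)}|g(k)-c|^2\lesssim\sum_kp_k^{(j+1)}|\nabla g(k)|^2 .
\]
In particular $\Var Y\lesssim1$ and $\|\Pi\bar Y\|\lesssim1$.
\end{lem}

\begin{proof}
By \eqref{steady}, $(1-q_{k+2})^d\ge1-q_{k+1}$. Thus \eqref{flux} gives $\mu_{k+1}p_{k+1}\ge q_{k+1}(1-q_{k+1})$. Let $k_0$ be the last index with $q_{k_0}>1/2$, so that $k_0=O(1)$. The ratio $p_k^{(j)}/p_k\le1$ is nonincreasing in $k$, and for large $C$ it exceeds $1/2$ at $k_0$. By \eqref{weights},
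\[
\sum_{i>k}p_i^{(j)}\le2p_k^{(j+1)}\quad(k\ge k_0),\qquad \sum_{i\le k}p_i^{(j)}\le4p_k^{(j+1)}\quad(k<k_0).
\]
We may assume $g(k_0)=0$. Telescoping $|g|^2$ from $k_0$, we find
\[
\sum_kp_k^{(j)}|g(k)|^2\le4\sum_kp_k^{(j+1)}|\nabla g(k)|\,\big(|g(k)|+|g(k+1)|\big).
\]
We conclude by Cauchy--Schwarz, \eqref{weights} and $\mu_k\le2d$. For the last claim take $g=Y$ and use $\Pi\bar Y=\bar Y-c_1b$.
\end{proof}

For $f\in\cH$ we call $[f]:=\ip{\Pi f,Y^2}$ the quadratic coefficient of $f$. The instability rests on the fact that $[\rho_*]$ and $[F_*]$ can have opposite signs. This could not happen if $K$ were symmetric.

\begin{lem}\label{l:signs}
The norms of $K$ and $(1-K)^{-1}$ are $O(1)$, and $c_0,c_1,[\rho_*],[F_*]$ have limits as $C\to\infty$. For every $L>0$ there are loads $\lambda>1$, arbitrarily close to $1$, for which these limits satisfy
\begin{equation}\label{signs}
c_0>c_1,\qquad [F_*]\ge\frac1{8d^2},\qquad [\rho_*]<-L .
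\end{equation}
\end{lem}

\begin{proof}
By \eqref{steady} and induction, each $q_k$ converges. The limits solve
\begin{equation}\label{limit}
\lambda\big(1-(1-q_k)^d\big)=q_{k-1},\qquad q_0=1 .
\end{equation}
Since $1-q_1\ge1-1/\lambda$, the ratio $\delta\mu_k/\mu_k$ is a combination of $\delta q_k$ and $\delta q_{k+1}$ with coefficients $O(1)$. Writing $\delta q_k=\sum_{j\ge k}p_j\rho(j)$ extends $K$ to all functions of $Y$, with values in $\cH$. In the orthonormal basis $\mathbf 1_{\{k\}}/\sqrt{p_k}$ its entries converge and are $O((1+j)\lambda^{-(k+j)/2})$. So $K$ converges in Hilbert--Schmidt norm.

In the limit, \eqref{rec} reads
\begin{equation}\label{reclim}
\delta q_k=\theta_k\Big(\delta q_{k-1}+\sum_{j\ge k-1}p_j\nabla g(j)\Big),\qquad\delta q_0=0,\qquad\theta_k=\frac1{\lambda d(1-q_k)^{d-1}}\ge\frac1{2d}.
\end{equation}
Thus the limit of $1-K$ is injective, and it is invertible by the Fredholm alternative. Moreover $\ip{b,Y^2}\to2m+1$. This proves the first assertion, and shows that in the limit $[f]=\ip{f,Y^2-(2m+1)Y}$. The rest of the proof concerns the limiting quantities.

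By \eqref{limit}, $q_k\ge q_{k-1}/(2d)$. Some $q_k$ therefore lies in $[1/(4d),1/2]$, and $\Var Y\ge q_k(1-q_k)\ge1/(8d)$. Next, $[F_*]=\sum_k\delta q_k$, where $\delta q$ solves \eqref{reclim} with $\nabla g(j)=2(j-m)$. The numbers $\E[\bar Y\mathbf 1_{Y\ge k}]$ are nonnegative and add up to $\Var Y$. Hence $[F_*]\ge\Var Y/d\ge1/(8d^2)$.

For $g=\bar Y$, differentiating \eqref{limit} shows that \eqref{reclim} is solved by $\delta q_k=-\lambda\partial_\lambda q_k$. These numbers decay geometrically, locally uniformly in $\lambda>1$. Therefore
\[
c_0=\sum_k\delta q_k\ge\theta_1,\qquad[\rho_*]=-\lambda\,\partial_\lambda(\Var Y-m).
\]
As $\lambda\downarrow1$ every $q_k$ tends to $1$, so $\theta_1\to\infty$ and $m\to\infty$. On the other hand $c_1=\Var Y$ stays bounded, by Lemma \ref{l:poinc}. Thus $c_0>c_1$ near $\lambda=1$, and $[\rho_*]$ is unbounded below on every interval $(1,1+\varepsilon)$.
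\end{proof}

\section{Instability of the steady state}\label{s:instab}

We take holding times made of a long constant part and a short exponential part. Put
\[
s=\log C,\qquad\sigma=C-s .
\]
Let $G_\infty$ be the law of $\sigma$ plus an exponential variable of mean $s$. Let $G_i$ be obtained by replacing the constant $\sigma$ with $i$ exponential stages of mean $\sigma/i$.

\begin{thm}[\bf Instability for every number of choices]\label{t:main}
Let $d\ge2$. There are loads $\lambda>1$, arbitrarily close to $1$, such that the following holds for all large $C$.
\begin{enumerate}
\item The function $\Delta_{G_\infty}$ has a zero $z=2\pi\mathrm i/C+O(C^{-2})$ with $\re z>0$.
\item For $G=G_i$ with $i$ large enough, the Jacobian of \eqref{ode} at $\pi$ has an eigenvalue with positive real part. For Lebesgue-almost every initial datum in the simplex, the law of $Y(t)$ has no limit as $t\to\infty$.
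\end{enumerate}
\end{thm}

The proof requires two estimates on $M\Pi$, stated in Proposition \ref{p:bounds} below. Until the last step of the proof, $G=G_\infty$ and $\lambda$ is such that $\lim c_0>\lim c_1$. We put
\[
\vartheta_0=\frac{c_0}{1-c_0/C},\qquad T_0=C+\vartheta_0,\qquad T_1=C+c_1,
\]
and we look for the zero in the compact convex set
\[
\Omega=\{z:\ \re z\ge C^{-4},\ |zT_0-2\pi\mathrm i|\le C^{-11/10}\}.
\]
All estimates are uniform on $\Omega$. Since $1-z\Gamma(z)=e^{-z\sigma}/(1+sz)$, a Taylor expansion gives
\begin{equation}\label{mismatch}
c(z)=c_0+o(1),\qquad e^{-zT_1}-1=\frac{2\pi\mathrm i}{C}\,\big(c_0-c_1+o(1)\big).
\end{equation}

\subsection{Adding one slot}

A slot is vacant (state $\sv$), or has age $a\in[0,\sigma)$ in the constant part, or is in the exponential part (state $\se$). On the set $E=[0,\sigma)\cup\{\se\}$ of busy states we put the measure $\fl=da+s\delta_\se$, of mass $C$. We write $|W|_2$ for the norm of $L^2(\fl)$, and call $W$ \emph{centered} if $\int W\,d\fl=0$. A configuration $\omega$ is an unordered collection of slots, and $Z$ is the number of its slots in state $\se$.

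Keeping the rates $\mu_k$, we also consider stations with $C-j$ slots, $j\le3$. Such a station has the invariant measure $\pi^{(j)}$ under which $\{Y=k\}$ has weight $p_k^{(j)}$ and the busy slots are independent with law $\fl/C$. Norms and pairings of functions of $C-j$ slots refer to $\pi^{(j)}$.

For a signed measure $\eta=W\fl+\eta_\sv\delta_\sv$ and a function $h$ of $C-j-1$ slots, define a function of $C-j$ slots by
\[
A_\eta h(\omega)=\sum_{y\in\omega,\ y\text{ busy}}W(y)\,h(\omega-y)+\eta_\sv\,\mu_Y\,h(\omega-\sv).
\]
We abbreviate $A_{W\fl}$ to $A_W$. By \eqref{weights},
\begin{equation}\label{dual}
\ip{g,A_\eta h}=\int\ip{g(\cdot+y),h}\,\eta(dy).
\end{equation}
In particular the operators $A_\eta$ commute. If $W,W'$ are centered and $h$ depends only on $Y$, the independence of the busy slots gives
\begin{equation}\label{norms}
\|A_Wh\|=|W|_2\|h\|,\qquad\|A_WA_{W'}h\|\le\sqrt2\,|W|_2|W'|_2\|h\| .
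\end{equation}

Let $B=A_{\delta_\sv-\fl/C}$. This operator preserves functions of $Y$, and for such functions $\ip{g,Bh}=\ip{\nabla g,h}$. Hence $\|Bh\|\lesssim\|h\|$.

\begin{lem}\label{l:factor}
Let $f$ be a function of $Y$ that is orthogonal under $\pi^{(j)}$ to the polynomials of degree less than $k$, where $j+k\le3$. Then $f=B^kh$ for a function $h$ of $Y$ with $\|h\|\lesssim\|f\|$.
\end{lem}

\begin{proof}
The kernel of $\nabla$ consists of the constants, so a function orthogonal to $1$ has the form $f=Bh$. Choose $g$ such that $\nabla g$ is the conjugate of $h$. Then $\|h\|^2=\ip{g,f}\lesssim\|h\|\|f\|$ by Lemma \ref{l:poinc}. The function $h$ is orthogonal to the polynomials of degree less than $k-1$, and we iterate.
\end{proof}

We now fix $z\in\Omega$ and a real function $f\in\cH$ with $\ip{f,Y}=0$ and $\|f\|=O(1)$. Define
\[
u(\omega)=\int_0^\infty e^{-zt}\,\E_\omega f(Y_t)\,dt,\qquad\cN=\|Mf\|,\qquad s^2\gamma^2=2\re\ip{f,Mf},\quad\gamma\ge0 .
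\]
Thus $\E u=0$ and $\E[u\mid Y]=Mf$. The next proof shows that $\re\ip{f,Mf}\ge0$. Let
\[
\operatorname{dist}(\sv)=0,\quad\operatorname{dist}(\se)=s,\quad\operatorname{dist}(a)=s+\min(a,\sigma-a),\qquad\cost(\eta)=\int\operatorname{dist}\,d|\eta| .
\]

\begin{lem}\label{l:lip}
If $\eta$ has total mass zero, then $|\ip{u,A_\eta h}|\le\gamma\cost(\eta)\,\|h\|$ for every $h\in L^2(\pi^{(1)})$.
\end{lem}

\begin{proof}
Put $U_y=u(\cdot+y)$. By \eqref{dual} it suffices to prove that $\|U_y-U_\sv\|\le\gamma\operatorname{dist}(y)$.

For the stationary station let $I=\int_0^\infty e^{-zt}f(Y_t)\,dt$. Then $\E|I|^2=\re\ip{f,Mf}/\re z$. The conditional expectation of $I$ given the past is the martingale $\int_0^te^{-zt'}f(Y_{t'})\,dt'+e^{-zt}u(\omega_t)$. The expected sum of its squared jumps is at most $\E|I|^2$. We keep the transitions $\sv\to0$ and $\se\to\sv$, which have rates $\mu_Y$ and $Z/s$. By \eqref{dual} we obtain
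\begin{equation}\label{energy}
\|U_0-U_\sv\|^2+\|U_\se-U_\sv\|^2\le s^2\gamma^2 .
\end{equation}

A busy slot has no influence on the others until it becomes vacant. Let $P_t$ be the semigroup of the station with $C-1$ slots. Let $\mathcal A$ be the generator of the contraction semigroup $e^{-zt}P_t$ on $L^2(\pi^{(1)})$, and put $u'=\int_0^\infty e^{t\mathcal A}f\,dt$. The Markov property gives
\[
U_a-u'=e^{(\sigma-a)\mathcal A}(U_\se-u'),\qquad U_\se-u'=(1-s\mathcal A)^{-1}(U_\sv-u').
\]
So $U_\se-u'$ lies in the domain of $\mathcal A$. Its image is $(U_\se-U_\sv)/s$, which has norm at most $\gamma$. Hence $a\mapsto U_a$ is $\gamma$-Lipschitz and tends to $U_\se$ as $a\to\sigma$. Together with \eqref{energy} this proves the claim.
\end{proof}

A probability measure $\nu$ on $E$ has \emph{scale} $r$ if $\cost(\nu)\lesssim r$ and $|d\nu/d\fl|_2\lesssim r^{-1/2}$. We write $B_\nu=A_{\nu-\fl/C}$.

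\begin{lem}\label{l:dyadic}
Let $s^2\le r\le C$ and let $\nu$ have scale $r$. Let $h$ be a function of $Y$, and let $W$ be centered with $\cost(W\fl)\lesssim r$. Then
\begin{align}
|\ip{u,(B^2-B_\nu^2)1}|&\lesssim\gamma\sqrt r,\label{d1}\\
|\ip{u,B^3h}|&\lesssim\gamma s\,\|h\|,\label{d2}\\
|\ip{u,A_WB^2h}|&\lesssim\gamma\,(\sqrt r\,|W|_2+1)\,\|h\|,\label{d3}\\
|\ip{u,A_WB1}|&\lesssim\gamma\,(r|W|_2+\sqrt r).\label{d4}
\end{align}
\end{lem}

\begin{proof}
Let $I$ be the largest integer with $2^Is\le r$. Put $\nu_0=\delta_\sv$ and $\nu_I=\nu$, and let $\nu_i$ be uniform on $[0,2^is]$ for $0<i<I$. With $B_i=A_{\nu_i-\fl/C}$ we have $B_0=B$ and
\[
B_i^k-B_{i+1}^k=A_{\nu_i-\nu_{i+1}}\sum_{j=0}^{k-1}B_i^jB_{i+1}^{k-1-j},\qquad\cost(\nu_i-\nu_{i+1})\lesssim2^is .
\]
Apply Lemma \ref{l:lip} to the first factor and \eqref{norms} to the others, letting any factor $B$ act first on $h$. For $k=2,3$ we get
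\[
|\ip{u,(B_i^k-B_{i+1}^k)h}|\lesssim
\begin{cases}\gamma s\|h\|,&i=0,\\ \gamma(2^is)^{(3-k)/2}\|h\|,&i\ge1.\end{cases}
\]
Summing over $i$ with $k=2$ gives \eqref{d1}. Summing with $k=3$, $r=C$ and $\nu=\fl/C$ gives \eqref{d2}, because $I\lesssim s$.

For the last two bounds let $\nu$ be uniform on $[0,r/2]$. The same argument, with the extra factor $A_W$ estimated by \eqref{norms}, gives
\[
|\ip{u,A_W(B^2-B_\nu^2)h}|\lesssim\gamma\sqrt r\,|W|_2\|h\|,\qquad|\ip{u,A_W(B-B_\nu)1}|\lesssim\gamma r|W|_2 .
\]
In the remaining terms we apply Lemma \ref{l:lip} to $A_W$. This yields $|\ip{u,A_WB_\nu^2h}|\lesssim\gamma\|h\|$ and $|\ip{u,A_WB_\nu1}|\lesssim\gamma\sqrt r$.
\end{proof}

\subsection{Following a wave packet for one cycle}

In reversed time the ages decrease at unit speed, and a slot of age $0$ becomes vacant. The transition $\sv\to\se$ occurs at total rate $\mu_Y$, and each slot in $\se$ moves to age $\sigma$ at rate $1/s$. Let $L^*$ be the generator of this motion. Dynkin's formula gives
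\begin{equation}\label{adjoint}
\ip{u,(z-L^*)g}=\ip{f,g}
\end{equation}
for every $g$ that is $C^1$ in the ages on $[0,\sigma]$ and does not change when a slot of age $0$ becomes vacant.

Fix a smooth real function $\zeta\ne0$ with compact support in $(1,2)$, and two lengths $\ell\le r$. We use two choices, one for an upper bound and one for a lower bound:
\[
\text{(U)}\quad\zeta\ge0,\ \ \int\zeta=1,\ \ \ell=C^{3/4},\ \ r=C;\qquad\qquad\text{(L)}\quad\int\zeta=0,\ \ \ell=r=C^{3/5}.
\]
Let $w$ be the $T_1$-periodic function equal to $\ell^{-1}\zeta(t/\ell)$ on $[0,T_1]$. Put $\tau=T_1-\sigma=s+c_1$ and
\[
V_t(a)=w(t-a),\quad V_t(\se)=w(t+\tau),\quad V_t(\sv)=w(t),\qquad S_t[w]=\sum_{y\in\omega}V_t(y).
\]
Only the transition $\sv\to\se$ makes $S_t[w]$ jump, and the jump is $\delta(t)=w(t+\tau)-w(t)$. Therefore
\begin{equation}\label{drift}
(\partial_t-L^*)S_t[w]=w'(t+\tau)Z+w'(t)Y-\delta(t)\mu_Y .
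\end{equation}

Let $\kappa(t)=C^{-1}\int_EV_t\,d\fl$, and put $W_t=V_t-\kappa(t)$ on $E$ and $w_0=w-\kappa$. Our test function is
\[
g_t=X_t^2-S_t\big[(w-\kappa(0))^2\big],\qquad X_t=S_t[w]-\E S_t[w]=A_{W_t}1+w_0(t)\bar Y .
\]
We have $C\kappa(t)=\int\zeta+O(s/\ell)$, and the error vanishes at $t=0$ and on $[2\ell,T_1]$. For $t\in[0,2\ell]$ the function $V_t$ is supported where $\operatorname{dist}\le3\ell$. In both cases it follows that
\begin{equation}\label{Wt}
|W_t|_2\lesssim\ell^{-1/2},\qquad\cost(W_t\fl)\lesssim r\qquad(0\le t\le2\ell).
\end{equation}
In case (L) we used that the constant $\kappa(t)$ contributes $O(sC/\ell)=o(\ell)$ to the cost.

The function $\E[g_t\mid Y]$ is $w_0(t)^2Y^2$ plus an affine function of $Y$. We differentiate $e^{-zt}\ip{u,g_t}$, use \eqref{adjoint} and integrate over one period. This gives the identity
\begin{equation}\label{cycle}
(e^{-zT_1}-1)\ip{u,g_0}+\ip{f,Y^2}\int_0^{T_1}e^{-zt}w_0^2\,dt=\int_0^{T_1}e^{-zt}\ip{u,(\partial_t-L^*)g_t}\,dt,
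\end{equation}
in which
\begin{equation}\label{g0}
g_0=A_{W_0}^21-2\kappa(0)A_{W_0}\bar Y+\kappa(0)^2(\bar Y^2-Y).
\end{equation}

\begin{lem}\label{l:packet}
In both cases, the right side of \eqref{cycle} has modulus $\lesssim\ell^{-1}\big(\gamma\sqrt{r/\ell}+O(s\cN/\ell)\big)$.
\end{lem}

\begin{proof}
Let $H_t$ be the centered version of \eqref{drift}. Then
\[
(\partial_t-L^*)g_t=2X_tH_t-\delta(t)^2\mu_Y-(\partial_t-L^*)S_t\big[(w-\kappa(0))^2\big].
\]
This vanishes on $[2\ell,T_1]$, so let $0\le t\le2\ell$. We have $sw'(t+\tau)-\delta(t)=-c_1w'(t)+O(s^2\ell^{-3})$ and $\mu_Y-R=b-\bar Y/C$. Hence
\[
H_t=w'(t+\tau)(Z-s\mu_Y)+\phi_t(Y),\qquad\phi_t=w'(t)\,\Pi\bar Y+O(s^2\ell^{-3})\,b+O(\ell^{-3})\,\bar Y .
\]
The period $T_1$ was chosen to make $\Pi\bar Y$ appear here. We also have
\[
(A_{W_t}1)(Z-s\mu_Y)=sA_{\delta_\se-\delta_\sv}A_{W_t}1+W_t(\se)Z .
\]
Collecting terms, we can write
\begin{equation}\label{split}
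(\partial_t-L^*)g_t=2A_{W_t}\phi_t+2sw'(t+\tau)A_{\delta_\se-\delta_\sv}A_{W_t}1+h_1(Y)+Zh_2(Y),
\end{equation}
with $\|h_1\|=O(s\ell^{-3})$ and $\|h_2\|=O(\ell^{-3})$. Here we used that the moments of $Y$ are $O(1)$.

In the first term of \eqref{split}, $\phi_t$ is a function of $C-1$ slots. Recall that $p_k^{(1)}=p_k(1-k/C)$ and that $\Pi\bar Y$ is orthogonal to $1$ and $Y$ under $p$. Lemmas \ref{l:poinc} and \ref{l:factor} therefore give
\[
\phi_t=\alpha_0+\alpha_1B1+B^2h,\qquad\alpha_0=O(\ell^{-2}/C),\quad\alpha_1=O(s^2\ell^{-3}),\quad\|h\|\lesssim\ell^{-2}.
\]
By Lemma \ref{l:lip}, \eqref{d3}, \eqref{d4} and \eqref{Wt},
\[
\ell^2\,|\ip{u,A_{W_t}\phi_t}|\lesssim\gamma\sqrt{r/\ell}+O\big(\gamma r/C+\gamma s^2r\ell^{-3/2}\big).
\]

By Lemma \ref{l:lip}, the second term of \eqref{split} contributes $O(\gamma s^2\ell^{-5/2})$. Finally
\[
Zh_2(Y)=sA_{\delta_\se-\delta_\sv}h_2+s\mu_Yh_2(Y-1),
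\]
so the last two terms contribute $O(\ell^{-3}(s\cN+s^2\gamma))$.

In both (U) and (L), each of the $O$-terms that contains $\gamma$ is negligible against the main term. Integration over $[0,2\ell]$ ends the proof.
\end{proof}

\begin{prop}[\bf Two bounds on the memory term]\label{p:bounds}
There is a constant $a_d$, depending only on $d$, such that for $z$ and $f$ as above
\begin{equation}\label{bounds}
\|Mf\|=O\big(C^{3/8}(1+\gamma)\big),\qquad|\ip{f,Y^2}|\le a_d\,\gamma+o(1).
\end{equation}
\end{prop}

\begin{proof}
By \eqref{mismatch}, $\ip{\bar Y-c(z)b,Y}=R(c_1-c(z))$ stays away from zero. Also $\ip{B^21,Y^2}\to2$. By Lemma \ref{l:factor}, every element of $\cH$ of norm one can therefore be written as
\[
\alpha_1(\bar Y-c(z)b)+\alpha_2B^21+B^3h,\qquad\alpha_1,\ \alpha_2,\ \|h\|=O(1).
\]
The first term is orthogonal to $u$, by Lemma \ref{l:cons}. With \eqref{d2} we get
\begin{equation}\label{N}
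\cN=O\big(|\ip{u,B^21}|+s\gamma\big).
\end{equation}

Take the choice (U). Then $\kappa(0)=1/C$ and $A_{W_0}=B_\nu$, where $\nu=V_0\fl$ has scale $\ell$. By \eqref{g0}, \eqref{d1} and Lemma \ref{l:lip},
\[
\ip{u,B^21}=\ip{u,g_0}+O\big(\gamma\sqrt\ell+\cN/C^2\big).
\]
The integral of $w_0^2$ over a period is $O(1/\ell)$. So \eqref{cycle}, \eqref{mismatch} and Lemma \ref{l:packet} give
\[
\ip{u,g_0}=O\Big(\frac C\ell\big(1+\gamma\sqrt{C/\ell}+s\cN/\ell\big)\Big)=O\big(C^{1/4}+C^{3/8}\gamma+sC^{-1/2}\cN\big).
\]
Inserting these estimates in \eqref{N} and absorbing the terms in $\cN$, we obtain the first bound.

Now take the choice (L). Then $g_0=A_{W_0}^21$, so $|\ip{u,g_0}|\lesssim\gamma\sqrt\ell$ by Lemma \ref{l:lip} and \eqref{Wt}. Moreover $\ell\int_0^{T_1}e^{-zt}w_0^2\,dt\to\int\zeta^2>0$. Multiplying \eqref{cycle} by $\ell$, we find
\[
|\ip{f,Y^2}|\lesssim\gamma+O\big(\gamma\ell^{3/2}/C+s\cN/\ell\big).
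\]
Since $\ell=C^{3/5}$, the first bound shows that the error is $o(1+\gamma)$.
\end{proof}

\subsection{Proof of Theorem \ref{t:main}}

The constant $a_d$ does not depend on $\lambda$. We may thus choose $\lambda$ by Lemma \ref{l:signs} with $L=128\,a_d^2d^2$.

\emph{Step 1: the sign of $\re D$.} Let $f_*=\Pi\rho_*$, and let $\gamma_*$ be the corresponding value of $\gamma$. For large $C$, Proposition \ref{p:bounds} and the inequality $s^2\gamma_*^2\le2\|f_*\|\|Mf_*\|$ give
\begin{equation}\label{gamma}
\gamma_*\ge\frac{|[\rho_*]|}{2a_d},\qquad\gamma_*=O(C^{3/8}).
\end{equation}
By Lemma \ref{l:factor}, every real $g\in\cH$ of norm $O(1)$ satisfies
\begin{equation}\label{decomp}
\Pi g=\frac{[g]}{[\rho_*]}f_*+B^3h,\qquad\|h\|=O(1).
\end{equation}
For $f=B^3h$, the bound \eqref{d2} gives $s^2\gamma^2=O(s\gamma)$, hence $\|Mf\|=O(C^{3/8})$. It follows that
\[
\|M\Pi\|=O(C^{3/8}\gamma_*)=O(C^{3/4}).
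\]
So Proposition \ref{p:char} applies on $\Omega$, with $\chi=\rho_*+O(\|M\Pi\|/C)$. The function $D$ is continuous, it is $O(C^{3/4})$, and
\[
RD(z)=-\ip{\Pi F_*,Mf_*}+O(C^{-1/4}\gamma_*^2).
\]
We apply \eqref{decomp} to $g=F_*$ and use \eqref{d2} once more:
\[
R\re D(z)=-\frac{[F_*]}{[\rho_*]}\,\frac{s^2\gamma_*^2}2+O\big(s\gamma_*+C^{-1/4}\gamma_*^2\big).
\]
The error is $o(s^2\gamma_*^2)$. By \eqref{gamma} and \eqref{signs}, for large $C$,
\begin{equation}\label{reD}
\re D(z)\ge(1-o(1))\,\frac{[F_*]\,|[\rho_*]|}{8a_d^2}\,s^2\ge s^2\qquad\text{on }\Omega .
\end{equation}

\emph{Step 2: a zero in $\Omega$.} Put
\[
\vartheta(z)=\frac{c_0+zD(z)}{1-(c_0+zD(z))/C}=\vartheta_0+zD(z)\big(1+O(1/C)\big).
\]
Equation \eqref{char} is equivalent to $e^{-z\sigma}=(1+sz)(1+z\vartheta(z))$. It holds at every fixed point of the map $\Psi$ defined by
\begin{align*}
T_0\Psi(z)&=2\pi\mathrm i+\big(sz-\log(1+sz)\big)+\big(\vartheta_0z-\log(1+z\vartheta(z))\big)\\
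&=2\pi\mathrm i+z^2\big(s^2/2-D(z)+O(1)\big).
\end{align*}
On $\Omega$ we have $z^2=-(2\pi/T_0)^2(1+O(C^{-11/10}))$. Hence $|T_0\Psi-2\pi\mathrm i|=O(C^{-5/4})$, and by \eqref{reD}
\[
\re\Psi(z)=\frac{4\pi^2}{T_0^3}\big(\re D(z)-s^2/2+O(1)\big)\ge C^{-4}.
\]
So $\Psi$ maps $\Omega$ continuously into itself. Brouwer's theorem and Proposition \ref{p:char} prove part 1.

\emph{Step 3: finitely many stages.} Fix $C$. The objects $p$, $\mu$ and $K$ are the same for all the laws $G_i$. We couple the stationary stations so that they share $Y_0$ and one marked Poisson stream of potential arrivals, and so that all holding times and initial residual times converge almost surely as $i\to\infty$. Fix $t>0$. In the limit, almost surely no departure occurs at time $t$ or at a potential arrival. Hence $Y_t$ eventually equals its value for $G_\infty$.

By dominated convergence, $\Delta_{G_i}\to\Delta_{G_\infty}$ locally uniformly on $\{\re z>0\}$. The limit is not identically zero, since $zM(z)\to1$ as $z\to+\infty$. Hurwitz's theorem and Lemma \ref{l:lin} give an eigenvalue with positive real part for all large $i$.

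Finally, \eqref{ode} has a locally invariant $C^3$ center-stable manifold at $\pi$ \cite{Kelley}, of positive codimension. Write it as a graph, and let $\xi(x)$ be the unstable coordinate of $x$ minus the height of this graph. The derivative of $\xi$ along the flow vanishes on $\{\xi=0\}$. So, for a suitable Euclidean norm, there is $\varepsilon_0>0$ with
\begin{equation}\label{xi}
\frac d{dt}|\xi(x(t))|^2\ge\varepsilon_0|\xi(x(t))|^2\qquad\text{near }\pi .
\end{equation}
A solution that converges to $\pi$ must therefore lie in the null set $\{\xi=0\}$ at some integer time. The flow maps are local diffeomorphisms, so the initial data of such solutions form a null set. If the law of $Y(t)$ converges, then $Q(x(t))$ converges to a generator with a unique stationary law, because the empty station is accessible from every state. Then $x(t)$ converges to a steady state, which is $\pi$. This proves part 2. \qed

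\section{Periodic solutions and finite systems}\label{s:periodic}

In this section $d$, $C$, $G=G_i$ and a load $\lambda_0$ are as in part 2 of Theorem \ref{t:main}.

\subsection{Periodic solutions}

We use the following case of the Hopf theorem of Chow, Mallet-Paret and Yorke \cite{CMY}. Consider a smooth one-parameter family of vector fields, and a smooth branch of equilibria with invertible Jacobians. Suppose that the equilibrium is hyperbolic and stable just below a parameter $\lambda_*$, and hyperbolic and unstable just above it. Then there are non-constant periodic orbits that shrink to the equilibrium, at parameters tending to $\lambda_*$.

\begin{thm}[\bf Existence of periodic solutions]\label{t:per}
For some $\lambda\in(0,\lambda_0)$, equation \eqref{ode} has a periodic solution along which the law of $Y$ is not constant.
\end{thm}

\begin{proof}
By Lemma \ref{l:lin} and the implicit function theorem, the steady state is analytic in $\lambda>0$. As $\lambda\to0$ the Jacobian tends to that of a station without arrivals, so it is hyperbolic and stable for small $\lambda$.

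Let $P_\lambda$ be its characteristic polynomial. The resultant of $P_\lambda(z)$ and $P_\lambda(-z)$ is analytic in $\lambda$ and does not vanish for small $\lambda$. Hence the steady state is hyperbolic for all but finitely many $\lambda\in(0,\lambda_0]$. It is unstable near $\lambda_0$. We apply the Hopf theorem at the left end of the first interval on which it is hyperbolic and unstable. The small periodic orbits lie in the simplex, since the steady state is interior.

If the law of $Y$ were constant along such an orbit, then $Q(x(t))$ would be constant, and $x(t)$ would converge.
\end{proof}

\begin{rmk}
A periodic solution defines a station process on the whole time axis. Recording the ages of its jobs instead of their stages gives a periodic solution of the age-structured equation of \cite{VMM2}. The conjecture thus fails in that formulation as well.
\end{rmk}

\subsection{Fluctuations of the finite system}

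When a mean-field equation of this type has a globally attracting and linearly stable steady state, the stationary mean-square error is $O(1/n)$ \cite{Ying}. Here it is much larger. The reason is that an unstable equilibrium is left in logarithmic time, as in Kifer \cite{Kifer}.

\begin{thm}[\bf A lower bound on the stationary error]\label{t:finite}
Let $p^n$ be the empirical law of the vacancies in the stationary system with $n$ stations and load $\lambda_0$. Then
\[
\liminf_{n\to\infty}\ (\log n)\ \E\sum_{k=0}^C(p_k^n-p_k)^2>0 .
\]
\end{thm}

\begin{proof}
In this proof, constants are independent of $n$. The empirical law $x^n$ of the station states is a Markov chain, with generator $\mathcal L_n$. Its jumps have size $O(1/n)$, its total rate is $O(n)$, and its drift is $xQ(x)+O(1/n)$. Near $\pi$ every transition has a rate of order $n$, and the jumps span the vectors of zero sum.

Let $V=|\xi|^2$. By \eqref{xi} there are $\varepsilon,a_1,a_2>0$ such that, for $|x-\pi|\le2\varepsilon$ and large $n$,
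\[
\mathcal L_nV\ge a_1(V+1/n),\qquad\sum_{\text{jumps}}\text{rate}\cdot(\text{jump of }V)^2\le a_2(V/n+n^{-3}).
\]
Put $\Phi=\log(V+2a_2/(a_1n))$. The relative jumps of the argument are $O(n^{-1/2})$. The inequality $\log(1+y)\ge y-y^2$ then shows that $\mathcal L_n\Phi$ is bounded below by a positive constant in this ball. The oscillation of $\Phi$ there is $O(\log n)$. Hence the mean exit time is $O(\log n)$, uniformly in the starting point.

Once outside the ball, the chain stays at distance at least $\varepsilon$ from $\pi$ for a fixed positive time, with probability at least $1/2$. Stationarity therefore gives $\E|x^n-\pi|^2\ge a_3/\log n$ for some $a_3>0$.

Finally, the drift of $y=x^n-\pi$ is $yQ(\pi)+O(|p^n-p|+1/n)$. The matrix $Q(\pi)$ is stable on vectors of zero sum, so it has a quadratic Lyapunov function. Applying $\mathcal L_n$ to this function and taking stationary expectations, we obtain $\E|y|^2=O(\E|p^n-p|^2+1/n)$. The result follows.
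\end{proof}

\section{Perspectives}

We have shown that insensitivity of the steady state does not extend to its stability, even with two choices. Conservation of mass isolates a weakly damped oscillation of the admitted flux, and the differences between stations can amplify it.

Our results do not decide whether the stationary blocking probability of the finite system converges to its value for exponential holding times. Theorem \ref{t:main} rules out a proof by global stability, and Theorem \ref{t:finite} excludes any polynomial mean-square rate for the occupancy law. We have not proved that this error stays bounded away from zero, nor that the orbits of Theorem \ref{t:per} are attracting.

The capacity required by the proof is very large and we give no explicit value, so there is no conflict with the simulations of \cite{VMM2}. It would be useful to find the smallest unstable capacity. Exactly constant holding times and loads below one also remain to be understood.

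\end{document}
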